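\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Pv}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\RAN}{\mathrm{RAN}}
\newcommand{\Hop}{\mathrm{Hop}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}

\begin{document}

\title[Typical distances in RANs]{Typical distances in random Apollonian
networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolossv\'ary, Komj\'athy and V\'ag\'o proved a central limit theorem (CLT)
for typical distances in random Apollonian networks (RANs) of any dimension
$d\ge2$. We derive their theorem from a single first-order linear recursion.
Each pair of active cliques receives a weight that is close to an exponential
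function of their distance. The expected total weight can be computed exactly,
and a Taylor expansion of the result gives the CLT. The same computation shows
that the CLT also holds for two uniformly chosen vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Apollonian networks are the tangency graphs of Apollonian circle packings.
Andrade et al.\ \cite{AHAS} and Doye and Massen \cite{DM} put them forward as
models of real networks, because they combine power-law degrees, strong
clustering and short distances. In the random version, due to Zhou, Yan and
Wang \cite{ZYW} in the plane and to Zhang, Rong and Comellas \cite{ZRC} in
higher dimensions, the holes of the packing are filled one at a time, each
chosen uniformly among the holes present.

After $n$ steps, typical distances in such a network are of order $\log n$.
The main theorem of Kolossv\'ary, Komj\'athy and V\'ag\'o
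\cite[Theorem 2.1]{KKV} identifies the constant in every dimension and shows
that the fluctuations are Gaussian.

\subsection*{Our contribution}
We give a short, self-contained proof of both assertions of that theorem. It
consists of two deterministic lemmas and one scalar recursion, which we solve
in closed form. It needs no coding of the vertices, no branching process, no
renewal theory and no estimate on common ancestors. The only limit theorem we
use is the continuity theorem for moment generating functions. As a by-product
we obtain the CLT for uniformly chosen vertices. The results of \cite{KKV} on
degrees, diameter, flooding time and evolving networks are not treated here.

\subsubsection*{Random Apollonian networks}
Fix $d\ge2$ and begin with the complete graph on a set $C_0$ of $d+1$
vertices, which is declared \emph{active}. To \emph{fill} an active clique $C$
is to add a new vertex $v_C$ and join it to every vertex of $C$. Then $C$ stops
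being active, and its $d+1$ \emph{children}
\[
(C\setminus\{x\})\cup\{v_C\},\qquad x\in C,
\]
become active. Filling $C_0$ produces $\RAN_d(0)$. For $n\ge1$, the graph
$\RAN_d(n)$ arises from $\RAN_d(n-1)$ by filling a uniformly chosen active
clique $C_n$. We write $v_n:=v_{C_n}$, we let $\CA_n$ be the set of active
cliques of $\RAN_d(n)$, and we put
\[
a_n:=|\CA_n|=dn+d+1 .
\]

The neighbours of a newly added vertex are pairwise adjacent, so filling a
clique never changes the graph distance $\dist$ between existing vertices.
Hence $\dist(v_C,v_{C'})$ makes sense even if $C$ and $C'$ are still active:
it does not depend on when they are filled.

\subsubsection*{Structure of the paper}
Section \ref{sec:results} states the theorems and compares the proof with
earlier work. Section \ref{sec:structure} contains the two deterministic
lemmas. In Section \ref{sec:proofs} we solve the recursion and deduce the
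theorems.

\section{Main results}\label{sec:results}

\subsection{Distances in RANs}
Given $\RAN_d(n)$, let $U$ and $V$ be independent uniform elements of $\CA_n$.
The \emph{hopcount} is $\Hop_d(n):=\dist(v_U,v_V)$. Put
\[
H_1:=\sum_{j=1}^{d+1}\frac1j,\qquad H_2:=\sum_{j=1}^{d+1}\frac1{j^2}.
\]
As in \cite{KKV}, let $\mu_d$ and $\sigma_d^2$ be the mean and the variance of
a sum of independent geometric variables with success probabilities $j/(d+1)$,
$1\le j\le d+1$. Thus $\mu_d=(d+1)H_1$ and $\sigma_d^2+\mu_d=(d+1)^2H_2$. For
real $n>1$ define $m(n)$ and $s(n)>0$ by
\begin{equation}\label{eq:ms}
\begin{aligned}
m(n)&:=\frac{2}{\mu_d}\,\frac{d+1}{d}\log n=\frac{2}{dH_1}\log n,\\
s(n)^2&:=2\,\frac{\sigma_d^2+\mu_d}{\mu_d^3}\,\frac{d+1}{d}\log n
=\frac{2H_2}{dH_1^3}\log n .
\end{aligned}
\end{equation}
Throughout, $Z$ is a standard normal variable, and implied constants depend
only on $d$.

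\begin{theorem}[Typical distances in RANs \cite{KKV}]\label{thm:main}
For every $d\ge2$, as $n\to\infty$,
\begin{equation}\label{eq:clt}
\frac{\Hop_d(n)-m(n)}{s(n)}\toindis Z .
\end{equation}
The same holds for the distance between two vertices of $\RAN_d(n)$ drawn
independently from the size-biased distribution, under which a vertex of
degree $k$ has probability proportional to
\begin{equation}\label{eq:bias}
(d-1)k-d^2+d+2 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{KKV} the numbers \eqref{eq:bias} are divided by $a_n$. We shall see
that their sum over all vertices is $(d+1)(a_n+1)$, which is why we write
``proportional to''.
\end{remark}

The method also applies to vertices with prescribed times of birth.

\begin{theorem}[Prescribed and uniform vertices]\label{thm:vertices}
If $i\to\infty$ and $j>i$, then
\[
\frac{\dist(v_i,v_j)-m(\sqrt{ij})}{s(\sqrt{ij})}\toindis Z .
\]
Moreover, \eqref{eq:clt} holds for the distance between two independent uniform
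vertices of $\RAN_d(n)$.
\end{theorem}

The last assertion corrects Remark 4.2 in the 2013 arXiv version of
\cite{KKV}, according to which the CLT fails for uniform vertices.

\subsection{Related literature}
For $d=2$, Albenque and Marckert \cite{AM} showed that the distance between
random vertices, divided by $\frac6{11}\log n$, tends to $1$ in probability.
They use the family tree of the faces and, up to an additive constant, split a
distance into two parts at the last common ancestor. The same idea is used in
\cite{KKV}, and Lemma \ref{lem:split} below is a form of it.

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in
\cite{KKV}. It codes vertices by words, and shows that a greedy decomposition
of a word into coupon collector blocks gives a shortest path. It then describes
two ancestral lines of a branching process by sums of indicators, shows that
their splitting time is tight, and proves a bivariate CLT for their lengths.
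Finally it applies the renewal CLT at these two random lengths. Here Lemma
\ref{lem:weight} replaces the analysis of words, and the recursion
\eqref{eq:rec} replaces all the probabilistic steps.

Two more ingredients have precedents. First, Cooper, Frieze and Uehara
\cite{CFU} classify a clique by its distance from the root and by the number of
its vertices attaining that distance. From the resulting system of recurrences
they find the height of random $k$-trees and of RANs. Before that, Darrasse,
Hwang, Bodini and Soria \cite{DHBS} obtained the Gaussian expected profile of
random increasing $k$-trees from a similar system of differential equations.
Products of the form \eqref{eq:theta} occur in both papers, which concern
distances from the root. Our weight is an explicit eigenfunction of a system of
this kind. Second, summing an exponential weight over the leaves of a growing
tree, so that the mean becomes a product, is the idea behind the martingale of
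Jabbour-Hattab for binary search trees \cite{JH,CDJ}. For distances between two
nodes of a random tree, normal limit laws are classical; see \cite{Do,PP}.

What we add is to sum the weight over \emph{pairs} of cliques, measuring each
pair from its own branch point. The two-point problem then becomes one exactly
solvable recursion.

\section{Structure of RANs}\label{sec:structure}

Nothing in this section is random. We work in the infinite network obtained by
filling $C_0$, its children, their children, and so on. Every $\RAN_d(n)$ is a
subgraph of it with the same distances, because filling preserves distances.

\subsection{Tree-structure of RANs}
From now on a \emph{clique} means a member of the family tree of $C_0$, and
each clique counts as its own descendant. Two cliques $C,C'$ are
\emph{unrelated} if neither descends from the other. For instance, distinct
members of $\CA_n$ are unrelated. If $A$ is the last common ancestor of two
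unrelated cliques, we call $v_A$ their \emph{branch vertex}.

Write $\dist(w,C):=\min_{x\in C}\dist(w,x)$. When $v_C$ is added, its
neighbours are exactly the vertices of $C$. So if $w=v_A$ for a proper ancestor
$A$ of $C$, then
\begin{equation}\label{eq:plusone}
\dist(w,v_C)=\dist(w,C)+1 .
\end{equation}

\begin{lemma}[Splitting a distance]\label{lem:split}
Let $C,C'$ be unrelated cliques with branch vertex $w$, and let
$L:=\dist(w,C)+\dist(w,C')$. Then
\[
L\le\dist(v_C,v_{C'})\le L+2 .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:plusone} and the triangle inequality.

For the lower bound, write $w=v_A$ and let $B$ be the child of $A$ from which
$C$ descends. Put $I:=\{v_D: D\text{ descends from }B\}$, so that $v_C\in I$
and $v_{C'}\notin I$. Every child of a clique $D$ lies in $D\cup\{v_D\}$. By
induction down the tree, the descendants of $B$ therefore lie in $B\cup I$, and
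all other cliques are disjoint from $I$. Each edge not inside $C_0$ joins some
$v_D$ to a vertex of $D$, so each edge leaving $I$ ends in $B$.

Hence a shortest path from $v_C$ to $v_{C'}$ visits some $x\in B$. Since
$w\in B$, we have $\dist(x,w)\le1$. The length of the path is thus at least
$(\dist(w,v_C)-1)+(\dist(w,v_{C'})-1)=L$.
\end{proof}

\subsection{Distances in RANs: the main idea}
We look for a weight on cliques that is close to $e^{\theta\dist(w,C)}$ and
whose sum over the children of $C$ is a fixed multiple of its value at $C$.
Take a parameter $z>-1$ and define $\theta=\theta(z)$ by
\begin{equation}\label{eq:theta}
e^{\theta}=\prod_{j=1}^{d+1}\Big(1+\frac zj\Big).
\end{equation}
Let $w=v_A$, where $A$ is a proper ancestor of $C$. We say that $C$ has
\emph{type} $(\ell,r)$ if $\dist(w,C)=\ell$ and exactly $r$ vertices of $C$ are
at distance $\ell$ from $w$. In that case we put
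\[
h_w(C):=e^{\theta\ell}\prod_{j=2}^{r}\Big(1+\frac zj\Big)^{-1}.
\]

\begin{lemma}[The weight of a clique]\label{lem:weight}
The number $h_w(C)$ lies between $e^{\theta(\ell-1)}$ and $e^{\theta\ell}$, and
\begin{equation}\label{eq:eigen}
\sum_{D\text{ child of }C}h_w(D)=(d+1+z)\,h_w(C).
\end{equation}
\end{lemma}

\begin{proof}
All factors in \eqref{eq:theta} lie on the same side of $1$, which gives the
first claim.

Since $C$ is complete, it has $r$ vertices at distance $\ell$ from $w$ and
$d+1-r$ at distance $\ell+1$. A child is formed by replacing one of them with
$v_C$, which is at distance $\ell+1$ by \eqref{eq:plusone}. Replacing one of
the farther vertices keeps the type. Replacing one of the $r$ nearer vertices
gives type $(\ell,r-1)$ if $r\ge2$, and type $(\ell+1,d+1)$ if $r=1$. Either
way the weight is multiplied by $1+z/r$; for $r=1$ this is \eqref{eq:theta}.
Finally, $(d+1-r)+r(1+z/r)=d+1+z$.
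\end{proof}

For unrelated cliques $C,C'$ with branch vertex $w$, define
\[
W(C,C'):=h_w(C)\,h_w(C').
\]
Two children of the same clique both contain their branch vertex, so both have
type $(0,1)$, and $W=1$ for such a pair. In general $\log W(C,C')$ lies between
$\theta(L-2)$ and $\theta L$, so Lemma \ref{lem:split} gives
\begin{equation}\label{eq:compare}
\big|\log W(C,C')-\theta\dist(v_C,v_{C'})\big|\le4|\theta| .
\end{equation}

\section{Distances in RANs}\label{sec:proofs}

Summing over ordered pairs, put
\[
F_n:=\Ev\sum_{\substack{C,C'\in\CA_n\\ C\ne C'}}W(C,C'),
\qquad\text{and let}\qquad
P_n(y):=\prod_{k=1}^n\Big(1+\frac{y}{a_k}\Big).
\]

\begin{lemma}[The expected total weight]\label{lem:exact}
For all $n\ge0$ and $z>-1$,
\begin{equation}\label{eq:exact}
\frac{F_n}{a_na_{n+1}}
=\frac{d}{d+2z}\Big(P_{n+1}(2z)-\frac{d+1}{a_{n+1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the first $n$ steps and fix distinct $C,C'\in\CA_n$. With
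probability $1/a_n$ the next step fills $C$. The pair $(C,C')$ is then replaced
by the pairs $(D,C')$, where $D$ runs over the children of $C$. These have the
same branch vertex as $(C,C')$, so by \eqref{eq:eigen} the replacement adds
$(d+z)W(C,C')$ to the total weight. The same happens if $C'$ is filled, and
otherwise the pair stays as it is. The only other pairs at time $n+1$ are the
$d(d+1)$ ordered pairs of children of $C_{n+1}$, each of weight $1$. Therefore
\begin{equation}\label{eq:rec}
F_{n+1}=\Big(1+\frac{2(d+z)}{a_n}\Big)F_n+d(d+1),\qquad F_0=d(d+1).
\end{equation}

Put $\kappa:=d(d+1)/(d+2z)$ and $G_n:=F_n+\kappa a_n$. Since $a_{n+1}=a_n+d$
and $d(d+1)+\kappa d=2\kappa(d+z)$, the recursion becomes
\[
G_{n+1}=\frac{a_{n+2}+2z}{a_n}\,G_n,\qquad G_0=\kappa(a_1+2z).
\]
By induction $G_n=\frac{d}{d+2z}\,a_na_{n+1}P_{n+1}(2z)$, which is
\eqref{eq:exact}.
\end{proof}

For $|y|\le1$ we have $\log(1+y/a_k)=y/(dk)+O(|y|/k^2)$. Summing over $k$
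gives
\begin{equation}\label{eq:P}
P_n(y)=n^{y/d}e^{O(|y|)}\qquad(n\ge1,\ |y|\le1).
\end{equation}
Also, $n^{2z/d}\ge n^{-1/2}$ for $|z|\le1/2$, so terms of order $1/n$ are
negligible beside $n^{2z/d}$. Hence \eqref{eq:exact} yields
\begin{equation}\label{eq:F}
\frac{F_n}{a_na_{n+1}}=(1+o(1))\,n^{2z/d}
\qquad\text{whenever $n\to\infty$ and $z\to0$.}
\end{equation}

We use the continuity theorem \cite{Cu} in the following form: if
$\Ev e^{tX_n}\to e^{t^2/2}$ for every real $t$, then $X_n\toindis Z$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:theta}, $\theta=H_1z-H_2z^2/2+O(|z|^3)$ near $0$. So the smooth
map $z\mapsto\theta$ is invertible near $0$, with
\begin{equation}\label{eq:taylor}
z=\frac{\theta}{H_1}+\frac{H_2}{2H_1^3}\,\theta^2+O(|\theta|^3).
\end{equation}
Fix a real $t$. For large $n$, choose $z$ so that $\theta=t/s(n)$; then
$z\to0$. The event $U=V$ has probability $1/a_n$, and on it the hopcount is
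$0$. By \eqref{eq:compare} and \eqref{eq:F},
\begin{equation}\label{eq:mgf}
\Ev e^{\theta\Hop_d(n)}=\frac1{a_n}+e^{O(|\theta|)}\frac{F_n}{a_n^2}
=(1+o(1))\,n^{2z/d}.
\end{equation}
By \eqref{eq:taylor} and \eqref{eq:ms},
\begin{equation}\label{eq:expand}
\frac{2z}{d}\log n=\theta m(n)+\frac{\theta^2s(n)^2}{2}+O(|\theta|^3\log n)
=\frac{t\,m(n)}{s(n)}+\frac{t^2}{2}+o(1).
\end{equation}
Thus the moment generating function of $(\Hop_d(n)-m(n))/s(n)$ at $t$ tends to
$e^{t^2/2}$. This proves \eqref{eq:clt}.

For the size-biased version, count the members of $\CA_n\cup\{C_0\}$ that
contain a given vertex. For a vertex of $\RAN_d(0)$ at time $0$, and for a later
vertex at its birth, this count and the degree both equal $d+1$. Whenever an
active clique containing the vertex is filled, the degree grows by $1$ and the
count by $d-1$. At degree $k$ the count is therefore $d+1+(d-1)(k-d-1)$, which
equals \eqref{eq:bias}. In particular, the numbers \eqref{eq:bias} sum to
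$(d+1)(a_n+1)$, and a size-biased vertex is a uniform vertex of a uniform
member of $\CA_n\cup\{C_0\}$.

Draw two vertices independently in this way. Outside an event of probability at
most $2/(a_n+1)$, neither clique is $C_0$, and the two cliques can be taken to
be $U$ and $V$. The two vertices are then adjacent to $v_U$ and $v_V$
respectively, so their distance differs from $\Hop_d(n)$ by at most $2$. Since
$s(n)\to\infty$, it satisfies the same CLT.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
For $k\ge i\ge1$, let $T_k$ be the expected sum of $W(C_i,C')$ over all
$C'\in\CA_k$ unrelated to $C_i$. For $k=i$ these are the members of
$\CA_{i-1}\setminus\{C_i\}$. As $C_i$ is uniform in $\CA_{i-1}$, we get
$T_i=F_{i-1}/a_{i-1}$. The argument for \eqref{eq:rec}, applied to the second
clique only, gives $T_{k+1}=(1+(d+z)/a_k)T_k$, that is,
\[
\frac{T_{k+1}}{a_{k+1}}=\Big(1+\frac{z}{a_{k+1}}\Big)\frac{T_k}{a_k}.
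\]
Let $E$ be the event that $C_i$ and $C_j$ are unrelated. Since $C_j$ is uniform
in $\CA_{j-1}$, it follows from \eqref{eq:P} and \eqref{eq:F} that
\[
\Ev\big[W(C_i,C_j);E\big]=\frac{T_{j-1}}{a_{j-1}}
=\frac{F_{i-1}}{a_{i-1}a_i}\,\frac{P_{j-1}(z)}{P_i(z)}
=(1+o(1))\,(ij)^{z/d}
\]
as $i\to\infty$ and $z\to0$, uniformly in $j>i$. For $z=0$ we have $W\equiv1$,
so $\Pv(E)\to1$. Together with \eqref{eq:compare}, this gives
\[
\Ev\big[e^{\theta\dist(v_i,v_j)}\bigm|E\big]=(1+o(1))\,(\sqrt{ij})^{2z/d}.
\]
This is \eqref{eq:mgf} with $\sqrt{ij}$ in place of $n$. Taking
$\theta=t/s(\sqrt{ij})$ and using \eqref{eq:expand}, we obtain the first claim
conditionally on $E$, and hence unconditionally.

The labels of two uniform vertices of $\RAN_d(n)$ are independent of the
network. With probability tending to $1$, the two vertices are $v_i$ and $v_j$
for some $n/\log n\le i<j\le n$. The first claim holds along every sequence of
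such pairs, and hence uniformly over them. In this range
$m(\sqrt{ij})=m(n)+O(\log\log n)=m(n)+o(s(n))$ and $s(\sqrt{ij})/s(n)\to1$.
Averaging over $i$ and $j$ proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Albenque and J.-F.~Marckert.
Some families of increasing planar maps.
\emph{Electron. J. Probab.} 13 (2008), 1624--1671.

\bibitem{AHAS}
J.~S.~Andrade, H.~J.~Herrmann, R.~F.~S.~Andrade and L.~R.~da~Silva.
Apollonian networks: simultaneously scale-free, small world, Euclidean, space
filling, and with matching graphs.
\emph{Phys. Rev. Lett.} 94 (2005), 018702.

\bibitem{CDJ}
B.~Chauvin, M.~Drmota and J.~Jabbour-Hattab.
The profile of binary search trees.
\emph{Ann. Appl. Probab.} 11 (2001), 1042--1062.

\bibitem{CFU}
C.~Cooper, A.~Frieze and R.~Uehara.
The height of random $k$-trees and related branching processes.
\emph{Random Structures Algorithms} 45 (2014), 675--702. arXiv:1309.4342.

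\bibitem{Cu}
J.~H.~Curtiss.
A note on the theory of moment generating functions.
\emph{Ann. Math. Statist.} 13 (1942), 430--433.

\bibitem{DHBS}
A.~Darrasse, H.-K.~Hwang, O.~Bodini and M.~Soria.
The connectivity-profile of random increasing $k$-trees.
arXiv:0910.3639 (2009).

\bibitem{Do}
R.~P.~Dobrow.
On the distribution of distances in recursive trees.
\emph{J. Appl. Probab.} 33 (1996), 749--757.

\bibitem{DM}
J.~P.~K.~Doye and C.~P.~Massen.
Self-similar disk packings as model spatial scale-free networks.
\emph{Phys. Rev. E} 71 (2005), 016128.

\bibitem{JH}
J.~Jabbour-Hattab.
Martingales and large deviations for binary search trees.
\emph{Random Structures Algorithms} 19 (2001), 112--127.

\bibitem{KKV}
I.~Kolossv\'ary, J.~Komj\'athy and L.~V\'ag\'o.
Degrees and distances in random and evolving Apollonian networks.
\emph{Adv. in Appl. Probab.} 48 (2016), 865--902.
Statements and numbering are quoted from arXiv:1310.3864 (2013).

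\bibitem{PP}
A.~Panholzer and H.~Prodinger.
Analysis of some statistics for increasing tree families.
\emph{Discrete Math. Theor. Comput. Sci.} 6 (2004), 437--460.

\bibitem{ZRC}
Z.~Zhang, L.~Rong and F.~Comellas.
High-dimensional random Apollonian networks.
\emph{Physica A} 364 (2006), 610--618.

\bibitem{ZYW}
T.~Zhou, G.~Yan and B.-H.~Wang.
Maximal planar networks with large clustering coefficient and power-law degree
distribution.
\emph{Phys. Rev. E} 71 (2005), 046141.

\end{thebibliography}

\end{document}
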